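\documentclass{amsart}
\usepackage{amsthm, amssymb, amsmath}
\title{Global entangling gates and the parameter count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\MS{{\rm MS}}
\def\GT{{\rm GT}}
\def\rM{\mathsf{M}}
\def\rA{\mathsf{A}}
\def\rL{\mathsf{L}}
\def\rR{\mathsf{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}

\begin{abstract}
We determine, to leading order, how many global entangling gates are needed to
implement an arbitrary unitary on $n$ qubits exactly and without ancillas, when
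one-qubit gates are free. The answer is $(1+o(1))\,4^n/(2n)$ for the uniform
M{\o}lmer--S{\o}rensen gate, and $(2+o(1))\,4^n/n^2$ for the gate with tunable
couplings. For the preparation of an arbitrary state the answers are
$(1+o(1))\,2^n/n$ and $(4+o(1))\,2^n/n^2$. In all four cases the lower bound given
by counting parameters is therefore asymptotically sharp.
\end{abstract}

\maketitle

\section{Introduction}

Let $U$ be a unitary operator on $n$ qubits. To run $U$ on a quantum computer one
factors it into one-qubit gates and entangling gates, and tries to use few of the
latter. On a trapped-ion processor the natural entangling gate acts on the whole
register at once. Up to one-qubit gates, it is the M{\o}lmer--S{\o}rensen gate
\cite{ms}
$$\MS(\theta)=\exp\Big(i\theta\sum_{j<l}Z_jZ_l\Big),$$
or, when the couplings can be set one by one, the global tunable gate \cite{bmn}
$$\GT(a)=\exp\Big(i\sum_{j<l}a_{jl}Z_jZ_l\Big).$$
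We call these the \emph{uniform} and the \emph{tunable} model. In either one, the
\emph{cost} of $U$ is the least number of global gates in a factorization of $U$
into global gates and arbitrary one-qubit gates. In this article we find the
asymptotics of the largest cost that occurs.

\subsection{Synthesis of unitaries}

The problem goes back to Martinez, Monz, Nigg, Schindler and Blatt \cite{mmnsb}.
They knew of no result for more than two qubits, and on numerical evidence they
conjectured that $8$ uniform gates suffice for $n=3$, and $24$ or $25$ for $n=4$.
Goubault de Brugi\`ere, Baboulin, Valiron and Allouche \cite{gbva} proved a lower
bound for the uniform model by counting parameters, as had been done for CNOT
gates in \cite{smb}. They also found numerically, for small $n$, circuits whose
length matches that bound. A global gate, together with the layer of one-qubit
gates following it, contributes at most
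$$p=2n+1\quad\text{(uniform model)},\qquad
p=2n+\binom n2\quad\text{(tunable model)}$$
parameters. The question is whether a circuit can make use of essentially all of
them, for every target $U$. We show that it can.

\begin{theorem}\label{unitary_thm}
In both models, the largest cost $u(n)$ of an $n$-qubit unitary satisfies
$$\frac{4^n-3n-1}{p}\ \le\ u(n)\ \le\
\Big(1+O\Big(\frac{\log n}{n}\Big)\Big)\frac{4^n}{p}.$$
Thus $u(n)\sim 4^n/(2n)$ in the uniform model, and $u(n)\sim 2\cdot4^n/n^2$ in the
tunable model.
\end{theorem}

The best earlier upper bounds that we know of are larger by a factor of order $n$.
In the uniform model, simulating the CNOT gates of \cite{sbm} one at a time gives
$O(4^n)$. In the tunable model, the recent preprint \cite{ueus} gives the explicit
bound $4^{n-1}-2^n$, and the circuits of optimal depth in \cite{styyz, yzz} give
$O(4^n/n)$. Much shorter circuits are known for special operators, such as
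Clifford operators \cite{vdw, bmn} and, with many ancillas, uniformly controlled
gates \cite{abdls}.

\subsection{Preparation of states}

The cost of a unit vector $\psi$ is the least cost of a unitary taking $\ket0$ to
$\psi$. For the uniform model, the lower bound in the next theorem again comes from
\cite{gbva}.

\begin{theorem}\label{state_thm}
In both models, the largest cost $v(n)$ of an $n$-qubit state satisfies
$$\frac{2^{n+1}-2n-2}{p}\ \le\ v(n)\ \le\
\Big(1+O\Big(\frac{\log n}{n}\Big)\Big)\frac{2^{n+1}}{p}.$$
Thus $v(n)\sim 2^n/n$ in the uniform model, and $v(n)\sim 4\cdot2^n/n^2$ in the
tunable model.
\end{theorem}

For CNOT gates one can pass from unitaries to states by the Schmidt decomposition,
which uses two unitaries on $n/2$ qubits \cite{pb}. Here that would lose a constant
factor, because a gate on half of the register carries fewer parameters. We
therefore prove the two theorems together.

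All circuits in these theorems are exact, and use no ancillas and no measurements.
Throughout, $n$ is sufficiently large. We put $k=1$ in the uniform model and $k=2$
in the tunable model, so that $p$ has order $n^k$.

The proof has two parts. In section \ref{approx_section} we approximate $U$ to any
inverse polynomial accuracy, using only a fraction $O(\log n/n)$ of the gates
allowed. This is possible because one real angle can encode many coarsely specified
ones; the encoding is a transpose of the coin-weighing matrices of Lindstr\"om and
of Cantor and Mills \cite{lind, cm}. What is left is a unitary near the identity.
In section \ref{local_section} we build a short circuit that wastes almost no
parameters, and translate it through the Pauli group. An estimate obtained by
averaging over Pauli conjugations shows that the resulting product, although
exponentially long, is close to its linearization on a ball of inverse polynomial
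radius. Brouwer's fixed point theorem then gives exact solutions in sections
\ref{unitary_section} and \ref{state_section}.

\section{The elementary circuits}

\subsection{Pauli rotations}

For a \emph{label} $v=(x,\zeta)\in\F_2^n\times\F_2^n$, let $P_v$ be the tensor
product of matrices $1,X,Y,Z$ which is proportional to $X^xZ^\zeta$. Then $P_vP_w$
is proportional to $P_{v+w}$, and $P_vP_w=(-1)^{\langle v,w\rangle}P_wP_v$ for the
standard symplectic form. A Clifford operator acts linearly on labels by
conjugation. We use three kinds.
\begin{enumerate}
\item The rotation $\exp(\frac{i\pi}4P_q)$ acts by $v\mapsto v+\langle v,q\rangle q$.
\item If $P_a$ and $P_b$ commute, then
$\Lambda(P_a,P_b)=\exp(\frac{i\pi}4(1-P_a)(1-P_b))$ is a product of three Pauli
rotations and a phase. It acts by
$v\mapsto v+\langle v,a\rangle b+\langle v,b\rangle a$.
\item For a symmetric matrix $B$ over $\F_2$, a product $D_B$ of controlled-$Z$
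gates and one-qubit phase gates acts by $(x,\zeta)\mapsto(x,\zeta+Bx)$.
\end{enumerate}
The next lemma is a standard refocusing argument; compare \cite{vdw}.

\begin{lemma}\label{pauli_lem}
Every Pauli rotation $e^{i\theta P_v}$ has cost at most $8$.
\end{lemma}

\begin{proof}
It suffices to treat the uniform model. We may assume that $P_v$ has support
$\{1\}\sqcup J$. We have
$$\MS(\tfrac\pi{16})\,X_1\,\MS(-\tfrac\pi{16})\,X_1
=\exp\Big(\frac{i\pi}{8}Z_1\sum_{l>1}Z_l\Big).$$
Multiplying this by its conjugate under $\prod_{1<l\notin J}X_l$ gives
$\exp(\frac{i\pi}4Z_1\sum_{l\in J}Z_l)$, at cost $4$. This Clifford operator
conjugates $X_1$ to a Pauli operator with support $\{1\}\sqcup J$, and one-qubit
gates conjugate that operator to $P_v$.
\end{proof}

In particular a CNOT gate has bounded cost, so we may quote the following known
gate counts. A unitary acting on $r$ of the qubits has cost $O(4^r)$ \cite{sbm}. A
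Clifford operator has cost $O(n^2)$ \cite{ag}. So does $1+(\lambda-1)\ket0\bra0$
for $|\lambda|=1$ \cite[Corollary 7.6]{barenco}. Finally, a diagonal unitary on $r$
qubits is a product of $2^r$ Pauli rotations, and so has cost $O(2^r)$.

\subsection{Multiplexed rotations}

\begin{definition}
Let $P\in\{X,Y,Z\}$ and $\theta:\F_2^r\to\R/2\pi\Z$. The \emph{multiplexed
rotation} with $r$ control qubits and one target qubit is
$$R_P(\theta)=\sum_y\ket y\bra y\otimes e^{i\theta(y)P}.$$
\end{definition}

\begin{lemma}\label{mux_lem}
The cost of $R_P(\theta)$ is $O(2^r/(r+1)^k)$.
\end{lemma}

\begin{proof}
We may assume that $P=Z$ and $r\ge 2k$. Number the target $0$. Choose a power of
two $b$ with $r/2k<b\le r/k$, and disjoint sets $J_1,\dots,J_k$ of $b$ controls
each. Put $B=\{e_{j_1}+\dots+e_{j_k}:j_i\in J_i\}$. As in the construction of
Hamming codes, take a linear map $h:\F_2^r\to(\F_2^{\log_2 b})^k$ sending
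$\{e_j:j\in J_i\}$ bijectively onto the $i^{\rm th}$ factor. Then $h$ is bijective
on $B$, so the $2^r/b^k$ translates $u+B$, $u\in\ker h$, partition $\F_2^r$. The
Fourier expansion of a real lift of $\theta$ gives
$$R_Z(\theta)=\prod_{u\in\ker h}
\exp\Big(i\sum_{\beta\in B}\hat\theta(u+\beta)\,Z_0Z^{u+\beta}\Big).$$
Given $u$, choose $\epsilon\in\{0,1\}$ so that $Q=X_0^\epsilon\prod_{j\in J_1}X_j$
commutes with $Z_0Z^u$. Then $\Lambda(Q,Z_0Z^u)$ conjugates $Z^\beta$ to
$\pm Z_0Z^{u+\beta}$ for every $\beta\in B$. A product of rotations about the
$Z^\beta$ has cost at most $1$, so each factor above has bounded cost.
\end{proof}

Up to a phase, every state of $r$ qubits is obtained from $\ket0$ by applying, for
$j=1,\dots,r$ in turn, a multiplexed $Y$-rotation and a multiplexed $Z$-rotation
with target $j$ and controls $1,\dots,j-1$ \cite{mvbs}. We call this the
\emph{standard preparation}. By Lemma \ref{mux_lem} its cost is $O(2^r/r^k)$.

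\subsection{The parameter count}\label{lower_section}

We recall the proof of the lower bounds. Consider circuits with $m$ global gates;
these include all shorter circuits, since the identity is a global gate. Starting
from the last layer of one-qubit gates, write each gate as
$e^{i\alpha Z}e^{i\beta Y}e^{i\gamma Z}$ up to a phase, and commute the factor
$e^{i\gamma Z}$ through the preceding global gate. Up to a phase, the circuits are
then smoothly parametrized by $3n+pm$ real numbers, and the states they prepare by
$2n+pm$. By Sard's theorem, reaching every unitary requires $3n+pm\ge4^n-1$, and
reaching every state requires $2n+pm\ge2^{n+1}-2$.

\section{Approximate circuits}\label{approx_section}

This section is devoted to the following result.

\begin{theorem}\label{approx_thm}
Fix $C>0$. Every unitary is within $n^{-C}$, in operator norm, of a unitary of cost
$O(4^n\log n/n^{k+1})$. Every state is within $n^{-C}$ of a state of cost
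$O(2^n\log n/n^{k+1})$.
\end{theorem}

We fix an integer $c$ with $2\le c\le n$, and put $L=2^c$ and $\rho=\cos(\pi/L)$.

\subsection{A group of cheap angles}

\begin{proposition}\label{group_prop}
Let $3n/4\le r<n$. There are an additive group $T$ of functions
$\F_2^r\to\R/2\pi\Z$ and a total order on $\F_2^r$ such that:
\begin{enumerate}
\item for every $\tau\in T$, the cost of $R_P(\tau)$ is $O(c\,2^r/n^{k+1})$;
\item for every $y$, some $\tau_y\in T$ vanishes at all points before $y$ and takes
the value $2\pi/L$ at $y$.
\end{enumerate}
\end{proposition}

\begin{proof}
We begin with the coin-weighing construction. Let $d=\lfloor n/4\rfloor$, and let
$\Omega$ be the set of pairs $(a,i)$, where $a\subseteq\{1,\dots,d\}$ and $i$ is an
integer with $0\le ci<|a|$. Then $d2^{d-1}/c\le|\Omega|\le d2^{d-1}$. For each
$(a,i)$ choose a family $E_{a,i}$ consisting of $L^i$ of the $2^{|a|-1}$ subsets of
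$a$ of even size. For $b\subseteq\{1,\dots,d\}$, let $f_b(a,i)$ be $1$ if
$b\cap a\in E_{a,i}$, and $0$ otherwise. Put
$$g_a=\sum_{b\subseteq a}(-1)^{|b|}f_b.$$
Then $g_a(a,i)=L^i$. Also $g_a(a',i)=0$ if $a\not\subseteq a'$, since adding or
removing a fixed element of $a\setminus a'$ cancels the terms in pairs.

Order the sets $a$ in a way that refines inclusion, and order $\Omega$ first by $a$
and then by decreasing $i$. Modulo $2\pi$, the function $2\pi L^{-i-1}g_a$ vanishes
before $(a,i)$ and equals $2\pi/L$ there.

Let $u=\lfloor\log_2|\Omega|\rfloor$, and identify $\F_2^u$ with a subset of
$\Omega$. Write $y=(y',y'')\in\F_2^u\times\F_2^{r-u}$, and let $T$ consist of the
reductions modulo $2\pi$ of the functions
$$\sum_b f_b(y')\,t_b(y''),\qquad t_b:\F_2^{r-u}\to\R.$$
Order the points $y$ first by $y''$ and then by $y'$. Property (2) follows by
taking the $t_b$ to be supported at the single point $y''$.

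For (1) we may take $P=Z$. If $V=R_X(\frac\pi2f_b)$, with controls $y'$, then
$$R_Z(f_bt_b)=R_Z(t_b/2)\,V\,R_Z(-t_b/2)\,V^{-1},$$
where the $Z$-rotations on the right have controls $y''$ only. Since $r-u\ge n/3$,
Lemma \ref{mux_lem} bounds the cost of the product over all $b$ by
$2^d\cdot O(2^{r-u}/n^k+2^u)$. This gives (1), because $2^{d-u}\le4c/d$ and
$2^{d+u}\le n2^{n/2}$.
\end{proof}

\subsection{Rounding}

Rounding errors in exponentially many angles are tolerable only if they cancel, so
we round at random.

\begin{lemma}\label{round_lem}
For every $\theta:\F_2^r\to\R/2\pi\Z$ there is a random $\tau\in T$ such that the
numbers $\xi_y=e^{i\tau(y)}-\rho e^{i\theta(y)}$, taken in order, form a martingale
difference sequence with $|\xi_y|\le4\pi/L$.
\end{lemma}

\begin{proof}
Take $\tau=\sum_ym_y\tau_y$, choosing the integers $0\le m_y<L$ in order. Later
choices do not affect $\tau(y)$. Given the earlier ones, the possible values of
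$e^{i\tau(y)}$ are the vertices of a regular $L$-gon, and $\rho e^{i\theta(y)}$
lies on its inscribed circle. As $\cos^2(\pi/L)\ge\cos(2\pi/L)$, this point lies in
the triangle spanned by the nearest vertex and its two neighbours. That triangle
has diameter at most $4\pi/L$. Choose one of its vertices, with the barycentric
coordinates of $\rho e^{i\theta(y)}$ as probabilities.
\end{proof}

We use the matrix Azuma inequality \cite[Theorem 7.1]{tropp}, applied to Hermitian
dilations. Let $\Delta_i$ be a finite martingale difference sequence of
$N_1\times N_2$ matrices. Suppose that $\Delta_i\Delta_i^*\le A_i$ and
$\Delta_i^*\Delta_i\le B_i$ for deterministic matrices with
$\|\sum A_i\|,\|\sum B_i\|\le\sigma^2$. Then
\begin{equation}\label{azuma}
\Pr\Big(\Big\|\sum_i\Delta_i\Big\|\ge\lambda\Big)
\le(N_1+N_2)\,e^{-\lambda^2/8\sigma^2}.
\end{equation}
If $N_1,N_2\le2^n$, some outcome therefore has
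$\|\sum\Delta_i\|=O(\sigma\sqrt n)$.

\begin{proposition}\label{columns_prop}
Let $W$ be a matrix whose columns $w_j$ are orthonormal $n$-qubit states. There is
a matrix $\tilde W$ with $\|\tilde W-W\|=O(n^2/L)$, each of whose columns is a
state of cost $O(c\,2^n/n^{k+1})$.
\end{proposition}

\begin{proof}
Let $q=\lceil\log_2n\rceil$, and take the standard preparation of each $w_j$. We
keep the rotations whose targets are among the first $n-q$ qubits, at cost
$O(2^{n-q}/n^k)$. In the last $2q$ rotations we replace the angle functions by
elements of the corresponding groups $T$. By Proposition \ref{group_prop}, the cost
is then as claimed.

For $x\in\F_2^{n-q}$, let $\Pi_x$ be the projection on which the first $n-q$ qubits
have value $x$. The last $2q$ rotations commute with $\Pi_x$, so the numbers
$a_{xj}=\|\Pi_xw_j\|$ do not change when their angles are changed. They satisfy
$$\sum_xa_{xj}^2=1,\qquad\sum_ja_{xj}^2=\tr(\Pi_xWW^*)\le2^q.$$

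We make the replacement in $2q$ stages, each of which treats one rotation in every
column. Before a given stage the current matrix $W'$ has columns
$A_jR_P(\theta_j)v_j$, where $A_j$ is a unitary commuting with the $\Pi_x$, and
$\|\Pi_xv_j\|=a_{xj}$. Replace the $\theta_j$ by independent $\tau_j$ from Lemma
\ref{round_lem}. The new matrix $W''$ satisfies
$W''-\rho W'=\sum_{j,y}\Delta_{j,y}$, where
$$\Delta_{j,y}=A_j\Big(\ket y\bra y\otimes
\big(e^{i\tau_j(y)P}-\rho e^{i\theta_j(y)P}\big)\otimes1\Big)v_j\,e_j^*.$$
The middle tensor factor acts on the two eigenspaces of $P$ by $\xi_y$ and
$\overline{\xi_y}$. Hence the $\Delta_{j,y}$ are martingale differences. If $x$ is
the initial segment of $y$ and $\delta=4\pi/L$, then
$$\Delta_{j,y}\Delta_{j,y}^*\le\delta^2a_{xj}^2\,\Pi_x,\qquad
\Delta_{j,y}^*\Delta_{j,y}\le\delta^2a_{xj}^2\,e_je_j^*.$$
At most $2^q$ strings $y$ extend a given $x$, so (\ref{azuma}) applies with
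$\sigma=2^q\delta$. Fix an outcome with $\|W''-\rho W'\|=O(n^{3/2}/L)$ and go on to
the next stage. At the end we have $\|\tilde W-\rho^{2q}W\|=O(qn^{3/2}/L)$, and
$1-\rho^{2q}=O(q/L^2)$.
\end{proof}

\subsection{A proof of Theorem \ref{approx_thm}}

For states, apply Proposition \ref{columns_prop} to a single column, with $c$ a
large multiple of $\log n$.

For unitaries we follow Knill \cite{knill} in using the spectral decomposition.
Write $U=1+WDW^*$, with $W$ unitary and $D={\rm diag}(\lambda_j-1)$. Take
$\tilde W$ from Proposition \ref{columns_prop}, put $\epsilon=\|\tilde W-W\|$, and
form the ordered product
$$\tilde U=\prod_{j}\big(1+(\lambda_j-1)\tilde w_j\tilde w_j^*\big).$$
Each factor is the conjugate of $1+(\lambda_j-1)\ket0\bra0$ by a circuit preparing
$\tilde w_j$. So $\tilde U$ is a unitary of cost $O(c\,4^n/n^{k+1})$. Let $\Theta$
be the strictly upper triangular part of $G=\tilde W^*\tilde W-1$. Expanding the
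product gives
$$\tilde U=1+\tilde W(1-D\Theta)^{-1}D\tilde W^*.$$

We have the usual logarithmic bound $\|\Theta\|\le n\|G\|$ for triangular
truncation \cite{kp}. Indeed, the entries $(j,j')$ with $j<j'$ whose binary
expansions first differ in a given place form a direct sum of submatrices of $G$.
As $\|G\|=O(\epsilon)$ and $\|D\|\le2$, we get
$\|\tilde U-U\|=O(n\epsilon)=O(n^3/L)$ once $n\epsilon$ is small. Again take $c$ to
be a large multiple of $\log n$. \qed

\section{Exact circuits near the identity}\label{local_section}

\subsection{A product estimate}

Fix a set $\rR$ of qubits, possibly empty. Every operator has a unique expansion
$A=\sum_vA^{(v)}\otimes P_v$, where $v$ runs over the labels on $\rR$ and $A^{(v)}$
acts on the other qubits. Put
$$\|A\|_*=\sum_v\|A^{(v)}\|.$$
This norm is submultiplicative, equals $1$ on Pauli operators, and is invariant
under conjugation by unitaries acting outside $\rR$. For $\rR=\emptyset$, which is
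the case needed for Theorem \ref{unitary_thm}, it is the operator norm.

\begin{proposition}\label{product_prop}
Let $S$ be a finite ordered set. For $s\in S$ and $z\in\F_2^m$, let
$\Sigma_{s,z}=\pm P_{v_s(z)}$. Suppose that each map $v_s$ is affine and injective,
and that the part of $v_s(z)$ on $\rR$ does not depend on $z$. Given real numbers
$\theta_{s,z}$, put
$$K_s=\sum_z\theta_{s,z}\Sigma_{s,z},\qquad\kappa=\sum_s\|K_s\|,\qquad
F=\prod_z\prod_se^{i\theta_{s,z}\Sigma_{s,z}},$$
with $z$ in lexicographic order. If $9n\kappa\le1$, then
$\|F-1-i\sum_sK_s\|_*\le9n\kappa^2$.
\end{proposition}

\begin{proof}
We use a dyadic decomposition, as in the Rademacher--Menshov inequality. For a
finite family $A=(A_I)$ of operators, define
$$[A]=\sum_v\max\Big(\Big\|\sum_IA_I^{(v)}A_I^{(v)*}\Big\|,\
\Big\|\sum_IA_I^{(v)*}A_I^{(v)}\Big\|\Big)^{1/2}.$$
This is a norm, being built from the operator norms of block rows and block
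columns. It does not increase on passing to a subfamily, it is at most
$\sum_I\|A_I\|_*$, and it is $\|\cdot\|_*$ on a family with one member.

Suppose that the common index set of two families $A$ and $B$ is partitioned into
classes $I$, and let $C_I=\sum_{J\in I}A_JB_J$. Then
\begin{equation}\label{holder}
[C]\le[A]\,[B].
\end{equation}
By the triangle inequality it suffices to check this when $A$ and $B$ each involve
one label $v$, and hence when $\rR$ is empty. In that case $C_I$ is a block row
times a block column of norm at most $[B]$, so
$C_IC_I^*\le[B]^2\sum_{J\in I}A_JA_J^*$. Sum over $I$, and treat $C_I^*C_I$ in the
same way.

Now let $I$ denote a binary string of length $l\le m$, and write $J\succeq I$ if
$J$ begins with $I$. Let $K_{s,I}$ and $F_I$ be the parts of the sum $K_s$ and of
the product $F$ with $z\succeq I$, and let $K_I=\sum_sK_{s,I}$. Averaging over the
characters $\chi$ of $\F_2^l$ gives
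$$\sum_{|I|=l}K_{s,I}^2=2^{-l}\sum_\chi\Big(\sum_{|I|=l}\chi(I)K_{s,I}\Big)^2.$$
Since $v_s$ is affine and injective and the symplectic form is nondegenerate, each
sum $\sum_I\chi(I)K_{s,I}$ equals $\pm P_uK_sP_u$ for some label $u$. So the left
side has norm at most $\|K_s\|^2$. The $K_{s,I}$ are Hermitian, and for fixed $s$
they involve a single label on $\rR$. Therefore
\begin{equation}\label{parseval}
[(K_I)_{|I|=l}]\le\kappa\qquad(0\le l\le m).
\end{equation}

For $z\in\F_2^m$ let $E_z=F_z-1-iK_z$ and $\lambda_z=\sum_s|\theta_{s,z}|$. We have
$\sum_z\theta_{s,z}^2=2^{-n}\tr K_s^2\le\|K_s\|^2$, so
$\sum_z\lambda_z^2\le\kappa^2$ by Minkowski's inequality. Expanding in power
series, $\|E_z\|_*\le e^{\lambda_z}-1-\lambda_z\le\lambda_z^2$. Thus
$\sum_z\|E_z\|_*\le\kappa^2$.

Put $D_I=F_I-1$ and $a_l=[(D_I)_{|I|=l}]$. Iterating the identity
$D_I=D_{I0}+D_{I1}+D_{I0}D_{I1}$, we find for $|I|=l$ that
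$$D_I-iK_I=\sum_{z\succeq I}E_z
+\sum_{j=l}^{m-1}\ \sum_{J\succeq I,\,|J|=j}D_{J0}D_{J1}.$$
By (\ref{holder}),
\begin{equation}\label{recursion}
[(D_I-iK_I)_{|I|=l}]\le\kappa^2+a_{l+1}^2+\dots+a_m^2.
\end{equation}
Injectivity forces $m\le2n$, so $(1+4m)\kappa\le9n\kappa\le1$. Downward induction
using (\ref{parseval}) and (\ref{recursion}) now gives $a_l\le2\kappa$ for all $l$.
The case $l=0$ of (\ref{recursion}) is then the desired estimate.
\end{proof}

\subsection{A short efficient circuit}

\begin{proposition}\label{gadget_prop}
Let $w=n-O(\log n)$, and let $\nu$ be an integer with $n^{k+4}\le\nu\le n^{O(1)}$.
On any $w$ of the qubits there is an ordered set $S$ of $\nu$ distinct nonzero
labels such that, for all $\theta\in\R^S$, the product
$\prod_{s\in S}e^{i\theta_sP_s}$ has cost at most $(1+O(\log n/n))\,\nu/p$.
\end{proposition}

\begin{proof}
Number the given qubits $1,\dots,w$. We choose independent random Clifford
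operators $\Gamma_1,\dots,\Gamma_\ell$ on them, and products $A_1,\dots,A_\ell$ of
rotations with free angles, each about $h$ distinct Pauli operators. Here
$\ell=\lceil\nu/h\rceil$. With $G_j=\Gamma_1\cdots\Gamma_j$ we have
\begin{equation}\label{layers}
\Gamma_1A_1\cdots\Gamma_\ell A_\ell\;G_\ell^{-1}=\prod_{j=1}^\ell G_jA_jG_j^{-1},
\end{equation}
which is a product of $\ell h$ Pauli rotations. The Clifford operator
$G_\ell^{-1}$ has cost $O(n^2)$.

In the tunable model, let $\Gamma_j$ be the product of $D_{B_j}$, on the left, and
the Hadamard gates on all $w$ qubits, where $B_j$ is a uniformly random symmetric
matrix. Let $A_j$ consist of rotations about the $h=\binom wk$ operators $Z^u$ with
$u$ of weight $k$. Each $A_jD_{B_{j+1}}$ has cost at most $1$. The label of
$\Gamma_jZ^u\Gamma_j^{-1}$ is $(u,B_ju)$, and $B_ju$ is uniform in $\F_2^w$.

In the uniform model, note that $\MS(\pi/4)$ multiplies a basis vector of weight
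$b$ by a constant times $i^{-nb}i^{b^2}$. Since $i^{b^2}$ is $1$ or $i$ according to
the parity of $b$, this gate is $\exp(-\frac{i\pi}4Z^{\otimes n})$ up to one-qubit
gates. So $\exp(\frac{i\pi}4P)$ has cost at most $1$ whenever $P$ has full support.
Let $\Gamma_j=\exp(\frac{i\pi}4P_{q_j})$, where $P_{q_j}$ is uniform in
$\{X,Y,Z\}^{\otimes(w-1)}\otimes Z$. Let $A_j$ consist of rotations about the
$h=2(w-1)$ one-qubit Pauli operators $P_u$ on the qubits $1,\dots,w-1$ which
anticommute with $P_{q_j}$. A fixed circuit of $n-w$ CNOT gates on the qubits
$w,\dots,n$ conjugates $Z_w$ to $Z_w\cdots Z_n$. It commutes with every $A_j$, and
conjugates every $\Gamma_j$ to an operator of cost at most $1$. The label of
$\Gamma_jP_u\Gamma_j^{-1}$ is $u+q_j$, which is uniform in $\{X,Y,Z\}$,
independently, on $w-2$ of the qubits.

In both models, (\ref{layers}) has cost at most $\ell+O(n^2)$, and
$h=(1-O(\log n/n))\,p$. This gives the bound on the cost. The labels in the
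$j^{\rm th}$ factor of (\ref{layers}) are distinct and nonzero. Given
$\Gamma_1,\dots,\Gamma_{j-1}$, each of them takes any prescribed value with
probability at most $2^{2-w}$. As $(\ell h)^22^{2-w}<1$, there is an outcome in
which all $\ell h$ labels are distinct. Keep $\nu$ of them, and set the other
angles equal to zero.
\end{proof}

\subsection{Translating the circuit}\label{translate_section}

Partition the qubits into four registers $\rM,\rA,\rL,\rR$, of which $\rA$ and
$\rR$ may be empty. Write $t=|\rM|$ and $r=|\rL|$. We assume that
$$|\rM|+|\rA|=O(\log n),\qquad r\ge n/3,\qquad\nu\ge n^{k+4},\qquad2^t\ge\nu^2.$$
Let $S$ be the set of $\nu$ labels on $\rL\cup\rR$ given by Proposition
\ref{gadget_prop}. Choose a linear map $\phi$ from the labels on $\rL\cup\rR$ to
$\F_2^t$ which is injective on $S\cup\{0\}$. A random linear map has this property
with positive probability, since $\binom{\nu+1}2<2^t$. Write its coordinates as
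$\phi_j(s)=\langle s,a_j\rangle$. The Clifford operator
$$C_\phi=\prod_{j\in\rM}\Lambda(X_j,P_{a_j})$$
has cost $O(t)$, and conjugates $P_s$ to $\pm X^{\phi(s)}\otimes P_s$.

Next we use the finite field description of commuting Pauli operators, familiar
from mutually unbiased bases \cite{wf}. Let $E$ be the field with $2^r$ elements.
Using a basis of $E$ and its trace dual, identify the labels on $\rL$ with $E^2$,
so that $\langle z,z'\rangle=\Tr(z_1z_2'+z_2z_1')$. Then $\langle xz,yz\rangle=0$
for all $x,y\in E$. Embed $\F_2^t$ in $E$ as an additive subgroup. For $z\in E^2$
the operators $P_{e_jz}$ commute, so the products
$$Q_{x,z}=\prod_{j\in\rM}P_{e_jz}^{\,x_j}=\pm P_{xz}\qquad(x\in\F_2^t)$$
satisfy $Q_{x,z}Q_{y,z}=Q_{x+y,z}$. The Clifford operator
$$C_z=\prod_{j\in\rM}\Lambda(Z_j,P_{e_jz})=\sum_x\ket x\bra x\otimes Q_{x,z}$$
also has cost $O(t)$.

\begin{definition}
For $s\in S$ and $z\in E^2$, let
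$\Sigma_{s,z}=C_z(X^{\phi(s)}\otimes P_s)C_z^{-1}$. Let $V_s$ be the real span of
the operators $\Sigma_{s,z}$, $z\in E^2$.
\end{definition}

These operators act trivially on $\rA$. Explicitly, with $x=\phi(s)$,
\begin{equation}\label{sigma}
\Sigma_{s,z}=\sum_{y\in\F_2^t}(-1)^{\langle s,yz\rangle}\,
\ket{y+x}\bra y\otimes Q_{x,z}P_s.
\end{equation}
So the label of $\Sigma_{s,z}$ is $(x,\beta_s(z))$ on $\rM$, for a linear map
$\beta_s$, and it is $s+xz$ on $\rL\cup\rR$. Because $x\ne0$, this is an injective
affine function of $z$. Its part on $\rR$ is constant.

\begin{proposition}\label{chart_prop}
Let $(U_g)_{g\in\mathcal G}$ be a family of $n^{O(1)}$ unitaries on $\rM\cup\rA$.
To each family $K=(K_{g,s})$ with $K_{g,s}\in V_s$ one can assign a unitary
$\Phi(K)$, depending continuously on $K$, of cost at most
$$\big(1+O(\log n/n)\big)\,|\mathcal G|\,\nu\,4^r/p.$$
If $\kappa(K):=\sum_{g,s}\|K_{g,s}\|\le1/(9n)$, then
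$$\Big\|\Phi(K)-1-i\sum_{g,s}U_gK_{g,s}U_g^{-1}\Big\|_*\le13n\,\kappa(K)^2.$$
\end{proposition}

\begin{proof}
Let $F_g$ be the product that Proposition \ref{product_prop} associates with
$(K_{g,s})_{s\in S}$, and put $\Phi(K)=\prod_gU_gF_gU_g^{-1}$. For each of the
$4^r$ values of $z$, the corresponding factor of $F_g$ is the conjugate by
$C_zC_\phi$ of a product from Proposition \ref{gadget_prop}. The additional cost
$O(t)$ is negligible against $\nu/p$, and the $U_g$ cost $n^{O(1)}$ in all. This
proves the bound on the cost.

Put $\kappa_g=\sum_s\|K_{g,s}\|$ and $\kappa=\kappa(K)$. By Proposition
\ref{product_prop}, $D_g=U_gF_gU_g^{-1}-1$ is within $9n\kappa_g^2$ of
$i\sum_sU_gK_{g,s}U_g^{-1}$, so $\|D_g\|_*\le2\kappa_g$. Hence
$\|\Phi(K)-1-\sum_gD_g\|_*\le e^{2\kappa}-1-2\kappa\le4\kappa^2$, and the estimate
follows.
\end{proof}

We pass from this estimate to exact solutions in the usual way.

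\begin{lemma}\label{brouwer_lem}
Let $f$ be a continuous map from the closed ball of radius $\eta$ in a finite
dimensional real normed space to that space, with $\|f(Y)-Y\|\le\eta/2$ for all
$Y$. Then the image of $f$ contains the closed ball of radius $\eta/2$.
\end{lemma}

\begin{proof}
If $\|Y'\|\le\eta/2$, the map $Y\mapsto Y-f(Y)+Y'$ sends the ball of radius $\eta$
to itself. By Brouwer's theorem it has a fixed point.
\end{proof}

\section{The proof of Theorem \ref{unitary_thm}}\label{unitary_section}

We apply section \ref{translate_section} with
$$|\rA|=a=\lceil\tfrac{k+4}2\log_2n\rceil,\qquad d=2^a,\qquad\nu=d^2,\qquad
t=4a,\qquad\rR=\emptyset.$$
The task is to choose the $U_g$ so that the spaces $U_gV_sU_g^{-1}$ span almost all
Hermitian operators, with no redundancy. Identify $\F_2^t$ with the field $\F$ of
$2^t$ elements. For an operator $H$, write $H(y,y')=\bra yH\ket{y'}$ for its blocks
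with respect to $\rM$.

\begin{lemma}\label{fibre_lem}
There are unitaries $D_\gamma$ on $\rM$, indexed by $\gamma\in\F$, with the
following property. Let $s\in S$, and let $M$ be a Hermitian operator on
$\rM\cup\rL$ such that $M(y,y')=0$ unless $y+y'=\phi(s)$. Then
$M=\sum_\gamma D_\gamma K_\gamma D_\gamma^{-1}$, where $K_\gamma\in V_s$ depends
linearly on $M$ and $\|K_\gamma\|\le\|M\|$.
\end{lemma}

\begin{proof}
Let $B_\gamma$ be the matrix of the symmetric form $\Tr(\gamma xx')$ on $\F$, and
let $D_\gamma=D_{B_\gamma}$. For $x\ne0$ the map $\gamma\mapsto B_\gamma x$ is a
bijection. So, as $(\gamma,z)$ varies, the label of
$D_\gamma\Sigma_{s,z}D_\gamma^{-1}$ runs once through the labels on $\rM\cup\rL$
whose $X$-part on $\rM$ is $\phi(s)$. These are exactly the labels that can occur
in $M$. For fixed $\gamma$ they form an affine subspace $v_0+N$. The part of $M$
with labels in this subspace is the average of $(-1)^{\langle u,v_0\rangle}P_uMP_u$
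over $u\in N^\perp$, and so has norm at most $\|M\|$.
\end{proof}

For $y\ne y'$ in $\F$ and $s\in S$, put $g_s=(y+y')/\phi(s)\in\F^\times$. For fixed
$y$ and $y'$ these $d^2$ elements are distinct.

\begin{lemma}\label{haar_lem}
There are unitaries $U_{g,y}$ on $\rA$, indexed by $g\in\F^\times$ and $y\in\F$,
such that for all $y\ne y'$ the matrices
$$A_s=U_{g_s,y}U_{g_s,y'}^*\qquad(s\in S)$$
form a basis of $M_d(\C)$, whose dual basis elements have Hilbert--Schmidt norm
$n^{O(1)}$.
\end{lemma}

\begin{proof}
Choose the $U_{g,y}$ independently from Haar measure. For fixed $y\neq y'$, the
$A_s$ are then independent and Haar distributed. We claim that if $A$ is Haar
distributed and $B$ has Hilbert--Schmidt norm $1$, then
$$\Pr\big(|\tr(B^*A)|\le\epsilon\big)\le2d\epsilon.$$
By the singular value decomposition we may take $B$ diagonal, with
$B_{11}\ge d^{-1/2}$. Multiplying the first column of $A$ by an independent uniform
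phase does not change its law, and moves $\tr(B^*A)$ uniformly around a circle of
radius $B_{11}|A_{11}|$. So the probability is at most
$\epsilon\sqrt d\;\mathbb E\,|A_{11}|^{-1}$. Finally
$\Pr(|A_{11}|\le\lambda)=1-(1-\lambda^2)^{d-1}\le d\lambda^2$ for $\lambda\le1$,
which gives $\mathbb E\,|A_{11}|^{-1}\le2\sqrt d$.

Condition on all the $A_{s'}$ with $s'\ne s$, and take $B$ orthogonal to them. The
claim shows that $A_s$ is within $\epsilon$ of their span with probability at most
$2d\epsilon$. Take $\epsilon=(4d\nu4^t)^{-1}$. With positive probability this event
occurs for no triple $(y,y',s)$, and then the dual basis elements have norm at most
$1/\epsilon=n^{O(1)}$.
\end{proof}

\begin{lemma}\label{near_lem}
There is a constant $C$ such that every unitary $U$ with $\|U-1\|\le n^{-C}/4$ has
cost at most $(1+O(\log n/n))\,4^n/p$.
\end{lemma}

\begin{proof}
Write a Hermitian operator as $H=H_0+H_1$, where $H_0$ consists of the diagonal
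blocks $H(y,y)$. Then $\|H_0\|\le\|H\|$.

For $g\in\F^\times$ define $U_g=\sum_x\ket{gx}\bra x\otimes U_{g,gx}$ on
$\rM\cup\rA$. We look for operators $M_{g,s}$, of the kind in Lemma
\ref{fibre_lem}, with $H_1=\sum_{g,s}U_gM_{g,s}U_g^{-1}$. In the block $(y,y')$,
$y\ne y'$, this equation reads
$$H(y,y')=\sum_{s\in S}A_s\otimes M_{g_s,s}(y/g_s,\,y'/g_s).$$
Each permitted block of each $M_{g,s}$ occurs in exactly one of these equations. By
Lemma \ref{haar_lem} they have a unique solution, obtained by taking partial traces
against the dual basis. It is linear in $H$, it is Hermitian by uniqueness, and it
satisfies $\|M_{g,s}\|\le n^{O(1)}\|H\|$.

Now apply Lemma \ref{fibre_lem} to each $M_{g,s}$. This gives a family $K(H)$ for
the unitaries $U_gD_\gamma$, indexed by $\mathcal G=\F^\times\times\F$, with
$\kappa(K(H))\le n^{O(1)}\|H\|$. The linear term of $\Phi(K(H))$ is $iH_1$. Since
$|\mathcal G|\,\nu\,4^r\le4^{t+a+r}=4^n$, its cost is at most
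$(1+O(\log n/n))\,4^n/p$.

The labels that can occur in $H_0$ form a linear subspace with $4^n/2^t$ elements.
Proposition \ref{product_prop}, with a single index $s$, gives a product $F(H_0)$
of that many Pauli rotations with linear term $iH_0$. Its cost is negligible.

Put $\Psi(H)=F(H_0)\,\Phi(K(H))$. By Propositions \ref{product_prop} and
\ref{chart_prop}, there is a constant $C\ge1$ such that
$$\|\Psi(H)-1-iH\|\le n^C\|H\|^2\qquad\text{for }\|H\|\le\eta:=n^{-C}/2.$$
Write $\im A=(A-A^*)/2i$. Lemma \ref{brouwer_lem} applies to the map
$H\mapsto\im\Psi(H)$. As $\|\im U\|\le\eta/2$, there is an $H$ with $\|H\|\le\eta$
and $\im\Psi(H)=\im U$. A unitary $A$ with $\|A-1\|<1$ is determined by $\im A$,
since $A=(1-(\im A)^2)^{1/2}+i\im A$. Hence $\Psi(H)=U$.
\end{proof}

Now let $U$ be arbitrary. Theorem \ref{approx_thm} gives a unitary $\tilde U$ with
$\|U-\tilde U\|\le n^{-C-1}$, of cost $O(\log n/n)\cdot4^n/p$. Lemma \ref{near_lem}
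applies to $U\tilde U^{-1}$, and $U=(U\tilde U^{-1})\,\tilde U$. Together with
section \ref{lower_section}, this proves Theorem \ref{unitary_thm}.

\section{The proof of Theorem \ref{state_thm}}\label{state_section}

This time we take $\nu=n^{k+4}$ and $\rA=\emptyset$. Let $t$ be the least integer
with $2^t\ge\nu^2$ and $t\equiv n\pmod2$, and let $|\rL|=|\rR|=r=(n-t)/2$. Every
vector is uniquely of the form
$$\psi(Y)=2^{-r/2}\sum_{b\in\F_2^r}Y\ket b\otimes\ket b,\qquad
Y=\sum_{x\in\F_2^t}\ket x\otimes Y_x,$$
where the last tensor factor of $\psi(Y)$ is $\rR$, and the $Y_x$ are operators on
$\rL$. We measure a vector by the operator norm of the $2^{t+r}\times2^r$ matrix
$Y$. Since $(A\otimes P_v)\,\psi(Y)=\psi(AYP_v^T)$ for a label $v$ on $\rR$,
\begin{equation}\label{action}
A\,\psi(Y)=\psi(Y')\quad\text{implies}\quad\|Y'\|\le\|A\|_*\|Y\|
\end{equation}
for every operator $A$. Our base point is $\psi(B)$, where $B=\ket0\otimes1$. It
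consists of $\ket0$ on $\rM$ and $r$ Bell pairs, so it is prepared by a circuit
$\Gamma$ of cost $O(n)$.

\begin{lemma}\label{near_state_lem}
There is a constant $C$ such that every unit vector $\psi(B+Y')$ with
$\|Y'\|\le n^{-C}/4$ has cost at most $(1+O(\log n/n))\,2^{n+1}/p$.
\end{lemma}

\begin{proof}
Let $s\in S$ and $x=\phi(s)$. A Hermitian operator $M$ on $\rL$ is uniquely of the
form $\sum_z\theta_zQ_{x,z}$ with $\theta_z$ real. Put
$K_s[M]=\sum_z\theta_z\Sigma_{s,z}\in V_s$. By (\ref{sigma}), the block $(y+x,y)$
of $K_s[M]$ is a Pauli conjugate of $M$ multiplied by $P_s$, and the other blocks
vanish. So $\|K_s[M]\|=\|M\|$. The block with $y=0$ is $MP_s$, which gives
$$K_s[M]\,\psi(B)=\psi\big(\ket{\phi(s)}\otimes MW_s\big).$$
Here $W_s=P_{s'}P_{s''}^T$ is unitary, $s'$ and $s''$ being the parts of $s$ on
$\rL$ and $\rR$.

Choose $\lceil2^t/\nu\rceil$ permutations $\pi$ of $\F_2^t$, all fixing $0$, such
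that the sets $\pi\phi(S)$ cover $\F_2^t\setminus\{0\}$. Let $U_\pi$ be the
permutation matrices, and let $J$ be the diagonal unitary on $\rM$ which fixes
$\ket0$ and multiplies the other basis vectors by $i$. We apply Proposition
\ref{chart_prop} to the family of all $U_\pi$ and $JU_\pi$. These unitaries fix
$\psi(B)$, and
$$|\mathcal G|\,\nu\,4^r\le2(2^t+\nu)\,4^r\le(1+1/\nu)\,2^{n+1}.$$

For each $x\ne0$ fix one pair $(\pi,s)$ with $\pi\phi(s)=x$. Given $Y$, write
$-iY_xW_s^{-1}=M+iM'$ with $M$ and $M'$ Hermitian. Assign $K_s[M]$ to the pair
$(U_\pi,s)$ and $K_s[M']$ to the pair $(JU_\pi,s)$, and assign zero to all unused
pairs. The resulting family $K(Y)$ is real linear in $Y$, has
$\kappa(K(Y))\le2^{t+1}\|Y\|$, and satisfies
$$i\sum_{g,s}U_gK_{g,s}U_g^{-1}\,\psi(B)=\psi\big(Y-\ket0\otimes Y_0\big).$$
We supply the missing block $Y_0$ by changing the input. Define $f(Y)$ by
$$\Phi(K(Y))\;\psi\big(B+\ket0\otimes Y_0\big)=\psi\big(B+f(Y)\big).$$
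By Proposition \ref{chart_prop} and (\ref{action}), there is a constant $C$ such
that $\|f(Y)-Y\|\le n^C\|Y\|^2$ for $\|Y\|\le n^{-C}/2$. Lemma \ref{brouwer_lem}
gives a $Y$ with $f(Y)=Y'$. The input $\psi(B+\ket0\otimes Y_0)$ is then a unit
vector, because $\Phi(K(Y))$ is unitary. It is the product of $\ket0$ with a state
of $n-t$ qubits, so its standard preparation has the negligible cost $O(2^{n-t})$.
\end{proof}

Theorem \ref{approx_thm} controls the Euclidean norm of the error, which is weaker
than the norm used above. Random signs close this gap.

\begin{lemma}\label{flat_lem}
If $\psi(Y)$ has Euclidean norm at most $\epsilon$, there is a unitary of cost
$O(2^{n-t})$ taking $\psi(B+Y)$ to a vector $\psi(B+Y')$ with
$\|Y'\|=O(\epsilon\sqrt n)$.
\end{lemma}

\begin{proof}
Write $Y=\sum_v\xi_v\otimes P_v$, where $v$ runs over the labels on $\rL$ and
$\xi_v\in\C^{2^t}$. Then $\sum_v\|\xi_v\|^2\le\epsilon^2$. Let $\sigma_0=1$, and
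let $\sigma_v$ be independent random signs for $v\ne0$. By (\ref{azuma}), some
outcome has $\|\sum_v\sigma_v\xi_v\otimes P_v\|=O(\epsilon\sqrt n)$. The operator
$\psi(\xi\otimes P_v)\mapsto\sigma_v\psi(\xi\otimes P_v)$ fixes $\psi(B)$ and is
diagonal in the Bell basis of $\rL\cup\rR$. It is therefore the conjugate by
$\Gamma$ of a diagonal unitary on $n-t$ qubits.
\end{proof}

Let $\varphi$ be an arbitrary state. Theorem \ref{approx_thm} gives a unitary $V$
of cost $O(\log n/n)\cdot2^n/p$ with $\|V\ket0-\varphi\|\le n^{-C-1}$. Then
$\Gamma V^{-1}\varphi$ is within Euclidean distance $n^{-C-1}$ of $\psi(B)$. Lemma
\ref{flat_lem} takes it to a vector covered by Lemma \ref{near_state_lem}. We
prepare that vector and then undo these operations. Together with section
\ref{lower_section}, this proves Theorem \ref{state_thm}.

\section{Relationship to other gate sets}

The upper bounds use the gate set only through Lemmas \ref{pauli_lem} and
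\ref{mux_lem} and Proposition \ref{gadget_prop}. They therefore carry over to other
models in which these three statements hold. We give two examples.

\begin{proposition}
Theorems \ref{unitary_thm} and \ref{state_thm} hold, with the stated value of $p$
in the displayed inequalities, when the counted gates are either of the following:
\begin{enumerate}
\item all Pauli rotations $e^{i\theta P_v}$, with $p=2n+1$;
\item for a fixed $k\ge2$, all gates $\exp(i\sum_ua_uZ^u)$ in which $u$ runs over
the vectors of weight at most $k$, with $p=2n+\sum_{j=2}^k\binom nj$.
\end{enumerate}
\end{proposition}

\begin{proof}
Up to one-qubit gates, the counted gates are diagonal, and they fall into finitely
many families with $p-2n$ parameters. So the lower bounds follow as in section
\ref{lower_section}. In case (1), Lemma \ref{pauli_lem} is trivial, and the proofs
of Lemma \ref{mux_lem} and Proposition \ref{gadget_prop} for the uniform model use
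only Pauli rotations. In case (2), Lemma \ref{pauli_lem} holds because
$\MS(\theta)$ is a counted gate. The proofs of the other two statements for the
tunable model, and all the remaining arguments, are valid as written for every
fixed $k\ge2$.
\end{proof}

Our estimates are asymptotic, and the implied constants are large. They do not
decide the conjectures of \cite{mmnsb} for three and four qubits. We also do not
know whether the lower bounds in Theorems \ref{unitary_thm} and \ref{state_thm},
rounded up, are attained exactly when $n$ is large.

\begin{thebibliography}{MMN{\etalchar{+}}16}
\providecommand{\etalchar}[1]{$^{#1}$}

\bibitem[AG04]{ag} S. Aaronson and D. Gottesman, \emph{Improved simulation of
stabilizer circuits}, Phys. Rev. A \textbf{70} (2004), 052328.

\bibitem[ABD+24]{abdls} J. Allcock, J. Bao, J. F. Doriguello, A. Luongo, and
M. Santha, \emph{Constant-depth circuits for Boolean functions and quantum memory
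devices using multi-qubit gates}, Quantum \textbf{8} (2024), arXiv:2308.08539.

\bibitem[BBC+95]{barenco} A. Barenco et al., \emph{Elementary gates for quantum
computation}, Phys. Rev. A \textbf{52} (1995), 3457--3467.

\bibitem[BMN22]{bmn} S. Bravyi, D. Maslov, and Y. Nam, \emph{Constant-cost
implementations of Clifford operations and multiply controlled gates using global
interactions}, Phys. Rev. Lett. \textbf{129} (2022), 230501.

\bibitem[CM66]{cm} D. G. Cantor and W. H. Mills, \emph{Determination of a subset
from certain combinatorial properties}, Canad. J. Math. \textbf{18} (1966), 42--48.

\bibitem[GBVA20]{gbva} T. Goubault de Brugi\`ere, M. Baboulin, B. Valiron, and
C. Allouche, \emph{Synthesizing quantum circuits via numerical optimization},
arXiv:2004.07714.

\bibitem[Kni95]{knill} E. Knill, \emph{Approximation by quantum circuits},
arXiv:quant-ph/9508006.

\bibitem[KP70]{kp} S. Kwapie\'n and A. Pe{\l}czy\'nski, \emph{The main triangle
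projection in matrix spaces and its applications}, Studia Math. \textbf{34} (1970),
43--68.

\bibitem[Lin65]{lind} B. Lindstr\"om, \emph{On a combinatorial problem in number
theory}, Canad. Math. Bull. \textbf{8} (1965), 477--490.

\bibitem[MMN+16]{mmnsb} E. A. Martinez, T. Monz, D. Nigg, P. Schindler, and
R. Blatt, \emph{Compiling quantum algorithms for architectures with multi-qubit
gates}, New J. Phys. \textbf{18} (2016), 063029.

\bibitem[MS99]{ms} K. M{\o}lmer and A. S{\o}rensen, \emph{Multiparticle
entanglement of hot trapped ions}, Phys. Rev. Lett. \textbf{82} (1999), 1835--1838.

\bibitem[MVBS05]{mvbs} M. M\"ott\"onen, J. J. Vartiainen, V. Bergholm, and
M. M. Salomaa, \emph{Transformation of quantum states using uniformly controlled
rotations}, Quantum Inf. Comput. \textbf{5} (2005), 467--473.

\bibitem[PB11]{pb} M. Plesch and \v C. Brukner, \emph{Quantum-state preparation
with universal gate decompositions}, Phys. Rev. A \textbf{83} (2011), 032302.

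\bibitem[SBM06]{sbm} V. V. Shende, S. S. Bullock, and I. L. Markov, \emph{Synthesis
of quantum-logic circuits}, IEEE Trans. Comput.-Aided Des. \textbf{25} (2006),
1000--1010.

\bibitem[SMB04]{smb} V. V. Shende, I. L. Markov, and S. S. Bullock, \emph{Minimal
universal two-qubit controlled-NOT-based circuits}, Phys. Rev. A \textbf{69}
(2004), 062321.

\bibitem[STY+23]{styyz} X. Sun, G. Tian, S. Yang, P. Yuan, and S. Zhang,
\emph{Asymptotically optimal circuit depth for quantum state preparation and
general unitary synthesis}, IEEE Trans. Comput.-Aided Des. \textbf{42} (2023),
3301--3314.

\bibitem[Tro12]{tropp} J. A. Tropp, \emph{User-friendly tail bounds for sums of
random matrices}, Found. Comput. Math. \textbf{12} (2012), 389--434.

\bibitem[Uni26]{ueus} \emph{Universal exact unitary synthesis with programmable
multi-qubit gates}, preprint, arXiv:2612.47042.

\bibitem[vdW21]{vdw} J. van de Wetering, \emph{Constructing quantum circuits with
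global gates}, New J. Phys. \textbf{23} (2021), arXiv:2012.09061.

\bibitem[WF89]{wf} W. K. Wootters and B. D. Fields, \emph{Optimal
state-determination by mutually unbiased measurements}, Ann. Physics \textbf{191}
(1989), 363--381.

\bibitem[YZZ26]{yzz} P. Yuan, W. Zi, and S. Zhang, \emph{Exact unitary synthesis:
simultaneously optimal in size and depth-ancilla tradeoff}, arXiv:2610.07010.

\end{thebibliography}

\end{document}
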